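\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\fG}{{\mathsf{G}}}
\newcommand{\fH}{{\mathsf{H}}}
\newcommand{\fS}{{\mathsf{S}}}
\newcommand{\fT}{{\mathsf{T}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\textup{Hom}}
\newcommand{\GL}{\textup{GL}}
\newcommand{\SL}{\textup{SL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Recognizing characters at very regular elements]
{Recognizing characters at very regular elements: a linear bound on $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the regular semisimple values of an irreducible character
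of a reductive group over $\F_q$ determine its Lusztig series, and all
of its Deligne-Lusztig multiplicities, once $q$ exceeds a constant
times the Coxeter number (times its square, for groups like $\SL(n)$).
Earlier bounds grew at least as fast as the order of the Weyl group,
and linear growth is best possible.  We obtain a corresponding
characterization of the regular supercuspidal representations
attached to unramified tori.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
Given a connected reductive group over a finite or $p$-adic field, an
element of a maximal torus is ``very regular'' if, roughly, no root
takes the value $1$ on it, even after reduction to the residue field
$\F_q$.  (Over $\F_q$ itself, these are the regular semisimple
elements.)  At such elements an irreducible character is a short sum of
characters of the torus.  One would like to recognize a representation
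from these values alone, as Harish-Chandra~\cite{hc} did for the
discrete series of real groups.  This is impossible unless $q$ is large
enough, and the problem is to say how large.

For $p$-adic $\GL(n)$, the method goes back to Henniart~\cite{henniart}.
For a finite reductive group with Weyl group $W$,
Lusztig~\cite{lusztig:unipotent} showed in 1977 that the regular
semisimple values of an irreducible character determine its Lusztig
series, provided that in every maximal torus the proportion of
non-regular elements is less than $2^{1-2|W|}$.
Chan and Oi~\cite{chan-oi:vreg} showed that these values determine an
irreducible Deligne-Lusztig character if, for the relevant torus, the
proportion is less than $1/(2|W^F|)$, where $W^F$ is the rational Weyl
group of the torus.  Extending their work~\cite{chan-oi:toral} on the
toral case, they deduced a characterization of Kaletha's regular
supercuspidal representations~\cite{kaletha}.
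Their condition, ``Henniart's inequality,'' also enters the comparison
of positive-depth Deligne-Lusztig induction with Yu's construction
in~\cite{chan-oi:green,ivanov-nie}.
They observe in~\cite{chan-oi:green} that it is not necessary, and they
examine the cases that it excludes for $G_2$.

Henniart's inequality is mild for Coxeter tori.  For the diagonal torus
of $\GL(n)$, however, it forces $q>2\cdot n!$, while Lusztig's condition
forces $q>2^{2\cdot n!-1}$.  Our goal is to replace both conditions by
$q\geq 4n$, and to do something similar for every group.

We start from a lemma that Adler and Lansky~\cite[\S2.5]{adler-lansky}
used to compute base change for $U(2,1)$: a short linear combination of
characters of $U(1)^3$ that vanishes at the regular elements is zero.
They prove it by fixing all coordinates but one and counting zeros in
the last.  We follow the same plan, with blocks of coordinates in place
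of single ones.  Counting zeros disposes of the blocks that Frobenius
permutes cyclically.  On the other blocks it would give a bound
quadratic in the rank.  There we use the symmetry under the Weyl group,
which turns the problem into one about products of linear forms in a
square-free algebra.

Our bounds involve two integers attached to each irreducible component
$\Psi$ of the root system.  The first, $b(\Psi)$, is given in
Table~\ref{table:bounds}.  The second, $z(\Psi)$, is defined in
\S\ref{sub:tori}.  It equals $1$ when the center of the group is
connected, and it is always bounded as in the table.

In \S\ref{sec:prelim}, we state a vanishing theorem for functions on a
finite torus and reduce it to irreducible root systems.  In
\S\ref{sec:alcove}, we prove it for all root systems with a quadratic
bound, which is enough for the exceptional types.  In
\S\ref{sec:squarefree} and \S\ref{sec:classical}, we obtain a linear
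bound for the classical types.  In \S\ref{sec:finite}, we deduce our
main result, in which $R_\fT^\fG\theta$ denotes a Deligne-Lusztig
character:

\begin{thm}
\label{thm:main}
Let $\fG$ be the group of rational points of a connected reductive
$\F_q$-group, and $\fT$ that of a maximal $\F_q$-torus in it.
Let $m\geq1$, and suppose that $q\geq m\,z(\Psi)\,b(\Psi)$ for every
irreducible component $\Psi$ of the root system.
Let $\chi$ be a linear combination of irreducible characters of $\fG$
that belong to at most $m$ geometric Lusztig series.
If $\chi$ vanishes at the regular elements of $\fT$, then
$\langle\chi,R_\fT^\fG\theta\rangle=0$ for every character $\theta$ of
$\fT$.
\end{thm}

\begin{cor}
\label{cor:main}
Suppose that $q\geq 2\,z(\Psi)\,b(\Psi)$ for all $\Psi$, and let $\chi$
and $\chi'$ be irreducible characters of $\fG$.
\begin{enumerate}[(i)]
\item $\chi$ is nonzero at some regular semisimple element.  If $\chi$
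and $\chi'$ are proportional on the regular semisimple set, then they
lie in the same rational Lusztig series.
\item $\chi$ is unipotent if and only if it is constant on the regular
elements of each maximal torus.
\item If $\theta$ is in general position and $\chi$ agrees with a
nonzero multiple of $\sum_{w\in W^F}\theta^w$ at the regular elements
of $\fT$, then $\chi=\pm R_\fT^\fG\theta$.
\item Suppose that the center is connected, and that all simple factors
are classical, none being of type ${}^3D_4$.  If $\chi=\chi'$ on the
regular semisimple set, then $\chi=\chi'$.
\end{enumerate}
\end{cor}

If $h$ is the largest Coxeter number of a component, then the hypothesis
of the corollary holds for $q\geq116h$ when the center is connected, and
for $q\geq136h$ when there is no component of type $A$.  For $E_8$ it
reads $q\geq3480$, whereas Henniart's inequality for the split torus
needs $q>10^9$.  Linear growth is necessary in each of the classical
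series (Prop.~\ref{prop:sharp}), so apart from type $A$ with
disconnected center the problem is settled up to a constant factor.
For $\SL(n)$ and $\textup{SU}(n)$ our bound is $4n^2$, and we do not
know whether it can be made linear.

In \S\ref{sec:padic}, we turn to $p$-adic groups.  We show that a
regular supercuspidal representation of any depth, attached to an
unramified torus, is determined among all supercuspidal representations
by its character at the very regular elements of that torus
(Theorem~\ref{thm:padic}).  For unramified unitary groups in $n$
variables, for example, $q\geq4n$ replaces Henniart's inequality.
We do not treat the ramified tori that are also considered
in~\cite{chan-oi:vreg}.  Only in \S\ref{sec:padic} do we assume anything
about the characteristic of $\F_q$.

\begin{table}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$\Psi$ & $A_{n-1}$ & $B_n$, $C_n$ & $D_n$ & $G_2$ & $F_4$ & $E_6$ & $E_7$ & $E_8$\\
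\hline
$h$ & $n$ & $2n$ & $2n-2$ & $6$ & $12$ & $12$ & $18$ & $30$\\
\hline
$b(\Psi)$ & $2n$ & $16n$ & $16n$ & $60$ & $264$ & $264$ & $612$ & $1740$\\
\hline
$z(\Psi)\leq$ & $n$ & $2$ & $4$ & $1$ & $1$ & $3$ & $2$ & $1$\\
\hline
\end{tabular}
\medskip
\caption{The constants in Theorem~\ref{thm:main}.  In the exceptional
types, $b(\Psi)=2h(h-1)$.}
\label{table:bounds}
\end{table}

\section{Preliminaries}
\label{sec:prelim}
\subsection{General notation and facts}
Throughout, $q$ is a power of a prime $p$.  An underlined letter stands
for an algebraic group, and the plain letter for its group of rational
points.  Groups over $\F_q$ are set in sans serif type.
An endomorphism of a lattice acts on the dual lattice by transposition,
and keeps its name there.  For a (reduced) root system $\Phi$, we use
the following notation.
\begin{itemize}
\item $V$ is the rational span of $\Phi$, $Q\subset P$ are the root and
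weight lattices, and $W$ is the Weyl group.  For an irreducible
component $\Psi$, we have likewise $V_\Psi$, $Q_\Psi$, $P_\Psi$, and
$W_\Psi$.
\item $L=\Hom(Q,\Z)$.
\item $e_\mu(y)=\exp(2\pi i\langle\mu,y\rangle)$.  As $\mu$ runs over
$V/Q$, the $e_\mu$ are distinct characters of $L$.
\end{itemize}

The \emph{spectrum} of a finite linear combination of characters of an
abelian group is the set of characters that occur in it.  We will count
zeros by means of the following well-known fact
(see~\cite{donoho-stark}).

\begin{lem}
\label{lem:count}
A nonzero linear combination of $s$ characters of a finite abelian group
$A$ is nonzero at no fewer than $|A|/s$ points.
\end{lem}
\begin{proof}
If $c$ is the vector of coefficients of the combination $f$, then
$|f(a)|^2\leq s\|c\|^2$ for each $a$, while
$\sum_a|f(a)|^2=|A|\,\|c\|^2$.
\end{proof}

\subsection{Functions on finite tori}
\label{sub:tori}
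Let $\underline\fT$ be an $\F_q$-torus with character lattice $X$ and
cocharacter lattice $Y$.  Frobenius acts on $X$ as $F=q\tau$, where
$\tau$ has finite order.  Suppose that $X$ carries a $\tau$-stable root
datum with root system $\Phi$.  Put $X_1=X\cap V$, so that
$Q\subset X_1\subset P$.  Define $z(\Psi)$ to be the order of the image
in $P_\Psi/Q_\Psi$ of the prime-to-$p$ part of $X_1/Q$.  For a reductive
group with connected center, this part is trivial.

As in~\cite[\S5]{deligne-lusztig}, we identify $\fT$ with $Y/(F-1)Y$,
sending $y$ to the point $(F-1)^{-1}y$ of $Y\otimes\Q/\Z$.  The
characters of $\fT$ are then the $e_\mu$, where $\mu\in(X\otimes\Q)/X$
and $(F-1)\mu\in X$.  We regard spectra as sets of such $\mu$, so that
$W$ acts on the ambient group $(X\otimes\Q)/X$.  An element $y$ is
\emph{regular} if no root is trivial on it, that is, if
\begin{equation}
\label{eq:regular}
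\langle(F-1)^{-1}\alpha,y\rangle\notin\Z
\qquad\text{for all $\alpha\in\Phi$.}
\end{equation}

Let $W'$ be a subgroup of $W$ that is generated by reflections and
normalized by $\tau$, and let $W'^F$ be the centralizer of $\tau$ in
$W'$.  Proper subgroups $W'$ will be needed only in \S\ref{sec:padic}.

\begin{thm}
\label{thm:torus}
Let $f$ be a $W'^F$-invariant function on $\fT$ whose spectrum meets at
most $m$ orbits of $W'$.  Suppose that $q\geq m\,z(\Psi)\,b(\Psi)$ for
all $\Psi$.  If $f$ vanishes at the regular elements of $\fT$, then
$f=0$.
\end{thm}

We will derive this from a statement that involves only $\Phi$, an
automorphism $\tau$ of $\Phi$, and $W'$.  Put $F=q\tau$, and call
$y\in L$ regular if it satisfies~\eqref{eq:regular}.

\begin{prop}
\label{prop:lattice}
Let $f$ be a finite linear combination of the characters $e_\mu$
\textup{(}$\mu\in V/Q$\textup{)} of $L$.  Suppose that
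\begin{enumerate}[(a)]
\item $f$ is $W'^F$-invariant;
\item as $\mu$ runs over the spectrum, $(F-1)\mu$ stays in one coset of
$Q$ in $P$;
\item for each $\Psi$, the projection of the spectrum to $V_\Psi/Q_\Psi$
meets at most $m_\Psi$ orbits of $W'\cap W_\Psi$, where
$q\geq m_\Psi\, b(\Psi)$.
\end{enumerate}
If $f$ vanishes at the regular points of $L$, then $f=0$.
\end{prop}

\subsection{Two reductions}

\begin{lem}
Proposition~\ref{prop:lattice} implies Theorem~\ref{thm:torus}.
\end{lem}
\begin{proof}
View $f$ as a function on $Y$, and let $Y_0\subset Y$ be the annihilator
of $\Phi$.  Translation by $Y_0$ preserves regularity, and $W$ fixes
$Y_0$ pointwise.  So the components of $f$ under the characters of $Y_0$
inherit the hypotheses, and we may assume that there is only one.  Since
$X\to\Hom(Y_0,\Z)$ is onto, the spectrum then has representatives
$\mu_0+\mu$, where $\mu_0$ is a single $W$-fixed vector and $\mu\in V$.
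These $\mu$ satisfy $(F-1)\mu\in P$, and they lie in at most $m$ orbits
of $W'\ltimes X_1$.  We have $f=e_{\mu_0}f_1$, where $f_1$ is a
$W'^F$-invariant function on $Y/Y_0=\Hom(X_1,\Z)\subset L$.  Extend
$f_1$ by zero to a function $f_2$ on $L$.  This replaces each $e_\mu$ by
the average of the $e_{\mu+\xi}$ over $\xi\in X_1/Q$.  The function
$f_2$ is invariant and vanishes at the regular points.

Translation by $(F-1)L$ also preserves regularity.  It acts on $e_\mu$
through the class of $(F-1)\mu$ in $P/Q$, and $W'^F$ does not change
this class.  Decomposing $f_2$ accordingly, we may assume (a) and (b).

Suppose that $\mu$ and $\mu'=w\mu+\xi$ both represent points of the
spectrum, with $w\in W'$ and $\xi\in X_1$.  The map $F-1$ is invertible
on $P\otimes\Z_{(p)}$ and on $Q\otimes\Z_{(p)}$.  Hence
$\mu\in P\otimes\Z_{(p)}$, so that $w\mu-\mu\in Q\otimes\Z_{(p)}$; and
(b) gives $\mu'-\mu\in Q\otimes\Z_{(p)}$.  Thus $\xi$ has order prime to
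$p$ in $X_1/Q$.  Since $W$ acts trivially on $X_1/Q$, and $W'$ is the
product of the $W'\cap W_\Psi$, condition (c) holds with
$m_\Psi=m\,z(\Psi)$.  Therefore $f_2=0$, and $f=0$.
\end{proof}

\begin{lem}
\label{lem:irreducible}
It suffices to prove Proposition~\ref{prop:lattice} for irreducible
$\Phi$.
\end{lem}
\begin{proof}
Suppose first that $\Phi$ is the orthogonal union of two $\tau$-stable
root systems.  Then $L=L_1\oplus L_2$, and the regular set is a product.
Moreover $f\in U_1\otimes U_2$, where $U_j$ is the space of invariant
functions on $L_j$ whose spectrum lies in the projection of that of $f$.
A tensor product of injective restriction maps is injective, so it is
enough to treat the two factors.

We may thus assume that $\tau$ permutes the $d$ components cyclically.
Let $\Psi$ be one of them, and $L_\Psi$ the corresponding summand of
$L$.  Then $L=L_\Psi+(F-1)L$, so by (b), $f$ is determined by its
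restriction to $L_\Psi$.  We apply the irreducible case to this
restriction, with $F^d=q^d\tau^d$ in place of $F$.  An element $w$ of
$W'\cap W_\Psi$ that commutes with $\tau^d$ extends to the element
$\prod_{k=0}^{d-1}\tau^kw\tau^{-k}$ of $W'^F$, which gives (a).
The identity $F^d-1=(1+F+\dots+F^{d-1})(F-1)$ gives (b), and (c) is
clear.  Finally, if $\alpha\in\Phi$ and $\tau^k\alpha\in\Psi$ with
$0\leq k<d$, then for $y\in L_\Psi$ the same identity gives
$$
\langle(F-1)^{-1}\alpha,y\rangle
=q^k\langle(F^d-1)^{-1}\tau^k\alpha,y\rangle .
$$
The last pairing has denominator prime to $p$, so the two notions of
regularity agree on $L_\Psi$.
\end{proof}

\section{A bound for all root systems}
\label{sec:alcove}
In this section, $\Phi$ is irreducible with Coxeter number $h$.  Give
$V\otimes\R$ the norm $\|v\|=\max_\alpha|\langle v,\alpha^\vee\rangle|$,
which is invariant under $W$ and $\tau$.

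\begin{lem}
\label{lem:components}
Let $\Sigma\subset V$ be contained in a union of $m$ orbits of the
affine Weyl group $W\ltimes Q$, and suppose that
$0<(2m-1)h\epsilon<2$.  Join two points of $\Sigma$ when their distance
is at most $\epsilon$.  Then every connected component of the resulting
graph is finite.
\end{lem}
\begin{proof}
Let $a_0,\dots,a_l$ be the simple affine coroots, so that the
fundamental alcove is defined by $a_i\geq0$.  There are positive
integers $n_i$ with $\sum n_ia_i=1$ and $\sum n_i=h$.  Extend each $a_i$
from the alcove to a $W\ltimes Q$-invariant function $\tilde a_i$ on
$V\otimes\R$.  On each alcove, $\tilde a_i$ is a coroot plus a constant,
so $|\tilde a_i(v)-\tilde a_i(v')|\leq\|v-v'\|$ for all $v$ and $v'$.

Let $\Gamma$ be a component.  For some $i$, we have $\tilde a_i\geq1/h$
at some point of $\Gamma$.  Since $\tilde a_i$ takes at most $m$ values
on $\Gamma$ and changes by at most $\epsilon$ along an edge,
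$\tilde a_i\geq1/h-(m-1)\epsilon$ on $\Gamma$.  On the line segments
given by the edges, therefore,
$\tilde a_i\geq1/h-(m-\frac12)\epsilon>0$.  But the set where
$\tilde a_i>0$ is the disjoint union of the open stars of the vertices
of type $i$.  So $\Gamma$ lies in one such star, and is bounded.  As
$\Sigma$ lies in finitely many cosets of $Q$, $\Gamma$ is finite.
\end{proof}

\begin{prop}
\label{prop:quadratic}
Let $f=\sum_{\mu\in V/Q}c(\mu)e_\mu$ have its spectrum in $m$ orbits of
$W$, and suppose that $q-1>(2m-1)h(h-1)$.  If $f$ vanishes at the
regular points of $L$, then $f=0$.
\end{prop}
\begin{proof}
The product $\prod_{\alpha>0}(1-e_{(F-1)^{-1}\alpha})$ vanishes at every
non-regular point, so it annihilates $f$.  Let $\rho$ be half the sum of
the positive roots, and put $\gamma_w=(F-1)^{-1}(\rho-w\rho)$.  Regard
$c$ as a $Q$-periodic function on $V$.  By the Weyl denominator formula
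and the linear independence of characters,
\begin{equation}
\label{eq:convolution}
\sum_{w\in W}\textup{sgn}(w)\,c(\nu-\gamma_w)=0
\qquad\text{for all $\nu\in V$.}
\end{equation}
We have $\|\rho\|=h-1$ and $\|(F-1)v\|\geq(q-1)\|v\|$.  Hence any two of
the $\gamma_w$ are within $\epsilon=2(h-1)/(q-1)$ of each other.

Suppose that $f\neq0$.  Lemma~\ref{lem:components} applies to this
$\epsilon$ and to the support $\Sigma$ of $c$; let $\Gamma$ be a
component.  For each $\nu$, those points $\nu-\gamma_w$ that lie in
$\Sigma$ all lie in one component.  So \eqref{eq:convolution} remains
true if we replace $c$ by the function that equals $c$ on $\Gamma$ and
$0$ elsewhere.  Since $\Gamma$ is finite, this says that a product of
two nonzero elements of the group algebra $\C[V]$ is zero.  That is
impossible, because $V$ is a torsion-free abelian group.
\end{proof}

The hypothesis holds if $q\geq2mh(h-1)$.  This proves
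Proposition~\ref{prop:lattice} for the exceptional types, and also for
$D_4$, since $b(D_4)=64\geq2\cdot6\cdot5$.

\section{Linear forms in a square-free algebra}
\label{sec:squarefree}
Let $\Omega$ be a finite set with an equivalence relation $\sim$ whose
classes have at most $\iota$ elements, and let $\Omega_0\subset\Omega$.
Call $J\subset\Omega\smallsetminus\Omega_0$ \emph{admissible} if its
elements are pairwise inequivalent.  Put
$$
R=\C[x_u:u\in\Omega\smallsetminus\Omega_0]\big/(x_ux_{u'}:u\sim u').
$$
In particular, $x_u^2=0$.  The monomials $x_J$ with $J$ admissible form
a basis of the graded algebra $R=\bigoplus R_j$, which we declare to be
orthonormal.

Let $(v_a)$ be a family of functions on $\Omega$, orthonormal for
counting measure, such that $|v_a(u)|^2\leq\beta$ for all $a$ and $u$.
Put $\ell_a=\sum_{u\notin\Omega_0}v_a(u)x_u$.  For admissible
$J=\{u_1,\dots,u_D\}$, the coefficient of $x_J$ in
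$\ell_{a_1}\cdots\ell_{a_D}$ is the symmetrized product
\begin{equation}
\label{eq:permanent}
\sum_{\sigma\in S_D}v_{a_{\sigma(1)}}(u_1)\cdots v_{a_{\sigma(D)}}(u_D).
\end{equation}
(This way of studying permanents is used in~\cite{yu:permanent}.)

We first show that a few of the $\ell_a$ behave like a regular sequence
in low degrees.  For one linear form and $\iota=1$, this is essentially
the theorem of Gottlieb~\cite{gottlieb} and Kantor~\cite{kantor} on
inclusion matrices.  Our proof extends the commutator proof of that
theorem (see~\cite{proctor}) to the Koszul complex, in the manner of the
Bochner technique.

\begin{lem}
\label{lem:koszul}
Let $\ell_1,\dots,\ell_r$ be distinct members of the family, and suppose
that $r\beta(2\iota j+|\Omega_0|)<1$.  If $g_1,\dots,g_r\in R_j$ and
$\sum_s\ell_sg_s=0$, then $g_s=\sum_t\ell_th_{st}$ for some
$h_{st}\in R_{j-1}$ with $h_{st}=-h_{ts}$.
\end{lem}
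\begin{proof}
Tuples of the stated form are solutions, so it is enough to show that a
solution $g=(g_s)$ orthogonal to all of them is zero.  Let $E_s$ denote
multiplication by $\ell_s$.  Orthogonality means that
$E_t^*g_s=E_s^*g_t$ for all $s$ and $t$.  Hence
\begin{equation}
\label{eq:bochner}
0=\Bigl\|\sum_sE_sg_s\Bigr\|^2
=\sum_{s,t}\|E_t^*g_s\|^2+\sum_{s,t}\langle[E_t^*,E_s]g_s,g_t\rangle .
\end{equation}
For admissible $J$, let $J^\circ$ be the set of points of
$\Omega\smallsetminus\Omega_0$ that are equivalent to no point of $J$.
We have $E_sx_J=\sum_{u\in J^\circ}v_s(u)x_{J\cup u}$ and
$E_t^*x_J=\sum_{u'\in J}\overline{v_t(u')}x_{J\smallsetminus u'}$, so
$$
[E_t^*,E_s]x_J=\sum_{u\in J^\circ}v_s(u)\overline{v_t(u)}\,x_J
-\sum_{u'\in J}\ \sum_{u\sim u',\,u\notin\Omega_0}
v_s(u)\overline{v_t(u')}\,x_{(J\smallsetminus u')\cup u}.
$$
Write $g_s=\sum_Jg_s(J)x_J$.  The last sum in \eqref{eq:bochner} is then
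\begin{equation}
\label{eq:curvature}
\sum_J\sum_{u\in J^\circ}\Bigl|\sum_sg_s(J)v_s(u)\Bigr|^2
-\sum_{J',K}\sum_{s,t}a_{st}\overline{a_{ts}},
\qquad
a_{st}=\sum_{u\in K}g_s(J'\cup u)\overline{v_t(u)} .
\end{equation}
Here $J'$ runs over the admissible sets of size $j-1$, and $K$ over the
equivalence classes in $J'^\circ$.

For fixed $J$, the quantity $|\sum_sg_s(J)v_s(u)|^2$ is at most
$r\beta\sum_s|g_s(J)|^2$, and its sum over all $u\in\Omega$ is
$\sum_s|g_s(J)|^2$.  At most $\iota j+|\Omega_0|$ points lie outside
$J^\circ$.  So the first term of \eqref{eq:curvature} is at least
$\bigl(1-r\beta(\iota j+|\Omega_0|)\bigr)\|g\|^2$.  By the
Cauchy-Schwarz inequality,
$$
\Bigl|\sum_{s,t}a_{st}\overline{a_{ts}}\Bigr|
\leq\sum_{s,t}|a_{st}|^2
\leq\iota r\beta\sum_s\sum_{u\in K}|g_s(J'\cup u)|^2 .
$$
Each $J$ has the form $J'\cup u$ in $j$ ways, so the second term has
absolute value at most $\iota jr\beta\|g\|^2$.  Thus
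\eqref{eq:bochner} gives
$0\geq\bigl(1-r\beta(2\iota j+|\Omega_0|)\bigr)\|g\|^2$, and $g=0$.
\end{proof}

\begin{prop}
\label{prop:sparse}
Let $\Pi$ be a nonzero homogeneous polynomial of degree $D\geq1$ in
variables $\xi_a$, at most two of which are declared to be special.
Suppose that deleting the special variables from the monomials of $\Pi$
leaves at most $m$ distinct monomials.  Let $r=m$ if there are no
special variables, and $r=m+1$ otherwise.  If
$$
r\beta\bigl(2\iota(D-1)+|\Omega_0|\bigr)<1,
$$
then substituting $\ell_a$ for $\xi_a$ gives a nonzero element
$\Pi(\ell)$ of $R$.
\end{prop}
\begin{proof}
Lemma~\ref{lem:koszul} gives the following cancellation rule.  Let
$a_1,\dots,a_i,a$ be distinct with $i<r$, and let $g\in R_j$ with $j<D$.
If $\ell_ag$ lies in the ideal $I_i=(\ell_{a_1},\dots,\ell_{a_i})$, then
so does $g$.

Suppose that $\Pi(\ell)=0$.  Starting from $\Pi_0=\Pi$, we construct
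indices $a_i$ and nonzero homogeneous polynomials $\Pi_i$ of degree at
most $D$, not involving $\xi_{a_1},\dots,\xi_{a_i}$, such that
$\Pi_i(\ell)\in I_i$.  If $\Pi_i$ has more than one monomial, choose a
variable $\xi_{a_{i+1}}$ whose exponents in these monomials are not all
equal, taking a non-special one if possible.  Divide $\Pi_i$ by the
largest power of $\xi_{a_{i+1}}$ that divides it, and then set
$\xi_{a_{i+1}}=0$.  Call the result $\Pi_{i+1}$.  By cancellation,
$\Pi_{i+1}(\ell)\in I_{i+1}$ as long as $i<r$.

A step that uses a non-special variable lowers the number of distinct
non-special parts of the monomials, so there are at most $m-1$ such
steps.  A step that uses a special variable occurs only when all
non-special parts agree, and by homogeneity it leaves a single monomial.
So for some $i<r$, the polynomial $\Pi_i$ is a nonzero multiple of a
monomial.  Cancelling its factors one at a time, we get $1\in I_i$,
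which is absurd.
\end{proof}

\section{Classical root systems}
\label{sec:classical}
In this section we finish the proof of Proposition~\ref{prop:lattice}.
By Lemma~\ref{lem:irreducible} and \S\ref{sec:alcove}, we may assume
that $\Phi$ is of type $A_{n-1}$, $B_n$, $C_n$, or $D_n$, and is not of
type $D_4$.  Write $m=m_\Phi$.  Put $\iota=1$ in type $A$ and $\iota=2$
otherwise, so that our hypothesis is $q\geq2\iota^3mn$.

\subsection{Coordinates}
Realize $\Phi$ in $\Q^n$ as usual.  Then $\tau$ is a signed permutation,
and on the dual space
$$
(Fx)_i=q\varepsilon_ix_{\sigma(i)},
$$
where $\sigma\in S_n$ and $\varepsilon_i=\pm1$.  In type $A$, all of the
$\varepsilon_i$ are equal.

Divide $\{1,\dots,n\}$ into \emph{parts}, the orbits of $W'$ on the
coordinate axes.  Then $W'$ is the product of groups $W'_I$, one for
each part $I$.  The reflections in $W'_I$ that exchange two axes define
a connected graph on $I$.  Outside type $A$, we change the signs of some
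coordinates so that the reflections along a spanning tree become
transpositions.  Then in all types, $W'_I$ contains the symmetric group
$S_I$.  Either $W'_I=S_I$, and we say that $I$ is of the \emph{first
kind}; or $W'_I$ contains another reflection, hence all even sign
changes on $I$, and we say that $I$ is of the \emph{second kind}.

In type $A$, the lattice $L$ is a quotient of $\Z^n$, to which we pull
$f$ back.  In type $B$ it is $\Z^n$, and in types $C$ and $D$ it is
$\Z^n\cup(\frac12+\Z)^n$.  So it suffices to show that $f$ vanishes on
$(\eta+\Z)^n$, where $\eta\in\{0,\frac12\}$, and $\eta=0$ in type $A$.
On this set $e_\mu$ depends, up to sign, only on $\mu$ modulo $\Z^n$,
and distinct classes give linearly independent functions.  We now regard
the spectrum as a subset of $(\Q/\Z)^n$.  It meets at most $m$ orbits of
$W'$.  By (b), there is a $\kappa\in\Q$ such that
\begin{equation}
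\label{eq:rational}
(F-1)\mu\in(\kappa+\Z)^n
\end{equation}
for all $\mu$ in the spectrum.  Outside type $A$, we have
$2\kappa\in\Z$.

For $y\in(\eta+\Z)^n$, put $x=(F-1)^{-1}y$.  Congruences are modulo $\Z$
unless we say otherwise.  Thus
\begin{equation}
\label{eq:recursion}
x_i\equiv q\varepsilon_ix_{\sigma(i)}-\eta .
\end{equation}
If $M$ is a $\sigma$-stable set of indices, then $y_M=(y_i)_{i\in M}$
determines $x_M$.  Call $y_M$ \emph{separated} if, for $i\in M$ and
$j\in M\smallsetminus\{i\}$,
$$
x_i\not\equiv x_j\quad\text{(type $A$)},\qquad
x_i\not\equiv\pm x_j\ \text{ and }\ 2x_i\not\equiv0
\quad\text{(other types)}.
$$
Separated points of $(\eta+\Z)^n$ are regular, so $f$ vanishes at them.

\subsection{Cycles of length at least two}

\begin{lem}
\label{lem:cycles}
Let $M$ be $\sigma$-stable, and let $C\subset M$ be a cycle of $\sigma$
of length $d\geq2$.  Let $g$ be a function of $y_M$ whose spectrum lies
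in the projection of that of $f$, and write
$$
g=\sum_{\nu}g_\nu(y_{M\smallsetminus C})\,e_\nu(y_C),
$$
where the $\nu$ are distinct modulo $\Z^C$.  If $g$ vanishes at all
separated points, then so does each $g_\nu$.
\end{lem}
\begin{proof}
Fix a separated $y_{M\smallsetminus C}$ and an index $i\in C$.  The set
$\mathcal Y=(\eta+\Z)^C/(F-1)\Z^C$ is a coset of a finite abelian group
of order $q^d\pm1$.  By \eqref{eq:recursion}, the map
$y_C\mapsto x_i\bmod\Z$ is injective on $\mathcal Y$.  By
\eqref{eq:rational}, the quotient of any two of the $e_\nu$ descends to
$\mathcal Y$, and $\nu$ is determined modulo $\Z^C$ by $\nu_i$ modulo
$\Z$.  So at most $\iota mn$ values of $\nu$ occur.

We count the points of $\mathcal Y$ at which $y_M$ is not separated.  By
\eqref{eq:recursion}, a forbidden congruence remains one when we apply
$\sigma^{-1}$ to its indices.  We may therefore assume that it has one
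of the forms
$$
x_i\equiv\pm x_j\quad(j\in M\smallsetminus C),\qquad
2x_i\equiv0,\qquad
x_i\equiv\pm x_{\sigma^{-k}(i)}\quad(1\leq k\leq d/2),
$$
where the middle form and the minus signs are absent in type $A$.  These
have at most $\iota(n-d)$ solutions $x_i$ for the first form, and two
for the second.  Since $x_{\sigma^{-k}(i)}$ is $\pm q^kx_i$ plus a
constant, the third form has, for each $k$, at most $q^k+1$ solutions in
type $A$ and $2q^k$ otherwise.  As $\sum_{k\leq d/2}q^k\leq q^{d-1}$,
the total is at most $\iota(q^{d-1}+n-1)$.  Now $\iota^2mn\leq q/2$, so
$$
\iota mn\cdot\iota(q^{d-1}+n-1)
\leq\frac q2\Bigl(q^{d-1}+\frac q2-1\Bigr)<q^d-1 .
$$
By Lemma~\ref{lem:count}, all of the $g_\nu(y_{M\smallsetminus C})$ are
zero.
\end{proof}

\subsection{Fixed coordinates}
Let $M$ now be the set of fixed points of $\sigma$.  Expand $f$ in
characters of the other coordinates, and let $g$ be one of the
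coefficients.  Applying Lemma~\ref{lem:cycles} once for each long cycle,
we see that $g$ vanishes at all separated $y_M$.  We must show that
$g=0$.

A \emph{block} is a nonempty set
$B=\{i\in I\cap M:\varepsilon_i=\varepsilon\}$, where $I$ is a part and
$\varepsilon=\pm1$.  For $i\in B$, we have $x_i=y_i/(\varepsilon q-1)$,
and by \eqref{eq:rational} the frequencies $a=\mu_i$ that occur satisfy
\begin{equation}
\label{eq:frequency}
(\varepsilon q-1)a\equiv\kappa .
\end{equation}
The group $S_B$ commutes with $\tau$, so $g$ is symmetric in $y_B$.  We
now describe $g$ in terms of functions $v_a$ of one variable.

Suppose that $I$ is of the first kind.  Since $\tau$ normalizes $W'$ and
$I$ meets $M$, $\tau$ normalizes $S_I$ and preserves its fixed line in
$\Q^I$.  So $\varepsilon_i$ is constant on $I$, and $B=I\cap M$.  The
multiset $\{\mu_i\}_{i\in I}$ takes at most $m$ values on the spectrum
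of $f$.  The $\mu_i$ with $i\notin M$ having been fixed, the multiset
$\{\mu_i\}_{i\in B}$ takes at most $m$ values on the spectrum of $g$.
Put $v_a=e_a$, and call no frequency special.

Suppose that $I$ is of the second kind.  In the same way, the multiset
$\{\pm\mu_i\}_{i\in I\cap M}$ of frequencies up to sign takes at most
$m$ values on the spectrum of $g$.  Call $a$ special if $2a\equiv0$.
Condition \eqref{eq:frequency} is stable under $a\mapsto-a$.  If it
holds for both values of $\varepsilon$, then by adding we see that $a$
is special.  So a non-special frequency determines its block within $I$,
and the non-special part of $\{\pm\mu_i\}_{i\in B}$ takes at most $m$
values.  The function $g$ is invariant under even sign changes on $B$,
and the set of separated points is stable under all sign changes on $B$.
Splitting $g$ into two summands, we may therefore assume that it is even
in every $y_i$ with $i\in B$, or odd in every one.  Accordingly, for
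$0\leq a\leq\frac12$ put $v_a(y)=\cos2\pi ay$ or $v_a(y)=\sin2\pi ay$,
discarding any $v_a$ that vanishes on $\eta+\Z$.

In either case, let $U_B$ be the span of the symmetrized products
\eqref{eq:permanent} of degree $|B|$ whose multiset of non-special
frequencies is one of the at most $m$ just found, and all of whose
frequencies satisfy \eqref{eq:frequency}.  Then
$g\in\bigotimes_BU_B$.

\begin{lem}
\label{lem:block}
Let $M'$ be a union of blocks other than $B$, and fix a separated
$y_{M'}$.  If $u\in U_B$ vanishes at every $y_B$ for which
$y_{M'\cup B}$ is separated, then $u=0$.
\end{lem}
\begin{proof}
Put $N=q-\varepsilon$ and $D=|B|$, and let $\Omega$ consist of $N$
consecutive points of $\eta+\Z$.  In type $A$, let $\sim$ be equality.
In the other types, let $y\sim y'$ mean that $y\equiv\pm y'$ modulo $N$.
Let $\Omega_0$ consist of the values of $y_i$ ($i\in B$) that give a
forbidden congruence between $x_i$ and a coordinate of $x_{M'}$, or,
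outside type $A$, that give $2x_i\equiv0$.  Then
$|\Omega_0|\leq\iota(n-D)+2(\iota-1)$, and $u$ vanishes on every
admissible set of size $D$.

Frequencies satisfying \eqref{eq:frequency} differ by elements of
$\frac1N\Z$, so those $e_a$ that are distinct modulo $\Z$ are orthogonal
on $\Omega$.  Each $v_a$ is a multiple of $e_a$, or a combination of the
two orthogonal functions $e_{\pm a}$.  After scaling, the $v_a$ are thus
orthonormal on $\Omega$, with $|v_a|^2\leq\beta=\iota/N$.  In type $A$,
the number $r$ of Proposition~\ref{prop:sparse} is $m$, and
$$
r\beta\bigl(2\iota(D-1)+|\Omega_0|\bigr)\leq\frac{m(2n-2)}{q-1}<1 .
$$
In the other types, $r\leq2m$, and the same quantity is at most
$4m(4n-2)/(q-1)<1$.

If $u\neq0$, then by \eqref{eq:permanent} its values on admissible sets
are the coefficients of $\Pi(\ell)$, for a nonzero polynomial $\Pi$ as
in Proposition~\ref{prop:sparse}.  That proposition shows that they are
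not all zero, a contradiction.
\end{proof}

Now choose a block $B$, and expand $g$ in a basis of $U_B$.  By
Lemma~\ref{lem:block}, the coefficients, which are functions of the
remaining blocks, vanish at all separated points.  Repeating this for
each block in turn, we find that $g=0$.  This completes the proofs of
Proposition~\ref{prop:lattice} and Theorem~\ref{thm:torus}.

\section{Characters of finite reductive groups}
\label{sec:finite}
In this section we prove the results stated in \S\ref{sec:intro}, and
show that they require $q$ to grow linearly.

\subsection{The main theorem}
We use the following facts from~\cite{deligne-lusztig}.  For a class
function $\chi$ on $\fG$ and a regular element $t\in\fT$,
\begin{equation}
\label{eq:dl}
\chi(t)=\sum_\theta\langle\chi,R_\fT^\fG\theta\rangle\,\theta(t)
\end{equation}
by~\cite[7.6]{deligne-lusztig}.  Every irreducible character occurs in
some $R_\fT^\fG\theta$~\cite[7.7]{deligne-lusztig}.  For fixed $\fT$,
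the $\theta$ for which $R_\fT^\fG\theta$ meets a given geometric series
lie in one $W$-orbit in
$(X\otimes\Q)/X$~\cite[5.4, 6.3]{deligne-lusztig}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f=\sum_\theta\langle\chi,R_\fT^\fG\theta\rangle\,\theta$, a
function on all of $\fT$.  It is $W^F$-invariant, since
$R_\fT^\fG\theta$ depends only on the $W^F$-orbit of $\theta$.  Its
spectrum meets at most $m$ orbits of $W$, and by \eqref{eq:dl} it
vanishes at the regular elements.  Apply Theorem~\ref{thm:torus} with
$W'=W$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Choose $(\fT,\theta)$ such that $\chi$ occurs in $R_\fT^\fG\theta$.  By
the theorem, $\chi$ does not vanish on the regular elements of $\fT$.
If $\chi=c\chi'$ on them, then the theorem applied to $\chi-c\chi'$
shows that $\chi'$ also occurs in $R_\fT^\fG\theta$.  This proves (i).
If $\chi$ equals a constant $c$ on them, then the theorem applied to
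$\chi-c\cdot\mathbf 1$ shows that the trivial character occurs in
$R_\fT^\fG\theta$, so that $\theta=1$.  The converse in (ii) follows
from \eqref{eq:dl}.

In (iii), $\pm R_\fT^\fG\theta$ is irreducible, and $R_\fT^\fG\theta$
equals $\sum_w\theta^w$ at regular elements.  The theorem applied to
$\chi-cR_\fT^\fG\theta$ gives
$\langle\chi,R_\fT^\fG\theta\rangle=c\neq0$.

In (iv), the theorem shows that $\chi$ and $\chi'$ have the same
multiplicity in every Deligne-Lusztig character.  Under the Jordan
decomposition~\cite[4.23]{lusztig:book}, they therefore correspond to
two unipotent characters of one centralizer in the dual group, again
with equal multiplicities.  This centralizer is connected, and its
factors are classical and not of type ${}^3D_4$.  The unipotent
characters of such a group are determined by their multiplicities in
Deligne-Lusztig characters~\cite[Prop.~6.3]{digne-michel}.
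\end{proof}

\begin{rem}
Lusztig's elementary definition of the series of
$\chi$~\cite[Prop.~4]{lusztig:unipotent} is valid under the hypothesis
of Corollary~\ref{cor:main}.  Indeed, let $\fT$ be as in the proof
above, and suppose that $\chi$ agrees at the regular elements of $\fT$
with a combination of characters from one geometric conjugacy class.
Average this combination over $W^F$ and compare it with \eqref{eq:dl}.
Theorem~\ref{thm:torus} shows that the class is that of $\theta$.
\end{rem}

\subsection{Lower bounds}
The vanishing in part (ii) below is the classical vanishing of the
permanent of Schur's matrix in even order~\cite{graham-lehmer}.

\begin{prop}
\label{prop:sharp}
\begin{enumerate}[(i)]
\item If $\underline\fT$ is split, $\Phi$ contains a subsystem of type
$A_{n-1}$, and $q\leq n$, then the conclusion of Theorem~\ref{thm:main}
fails for $m=1$.
\item If $q$ is odd and $n=q-1$, then $\GL(n,\F_q)$ has a non-unipotent
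irreducible character that vanishes at every regular semisimple element.
Thus Corollary~\ref{cor:main}\textup{(i)} and \textup{(ii)} fail for
$q=h+1$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\alpha_1,\dots,\alpha_{n-1}$ be the simple roots of the subsystem.
If $t\in\fT$ is regular, then the $n$ elements
$\alpha_1(t)\cdots\alpha_j(t)$ $(0\leq j<n)$ of $\F_q^\times$ are
distinct.  So in (i) there are no regular elements, and the trivial
character is a counterexample.

For (ii), let $\theta_1,\dots,\theta_n$ be all of the characters of
$\F_q^\times$.  The principal series character $\chi$ attached to
$\theta_1\otimes\dots\otimes\theta_n$ is irreducible and not unipotent.
It vanishes at the regular semisimple elements that are not
diagonalizable over $\F_q$.  The others form one conjugacy class, on
which $\chi$ is the permanent of the matrix
$(\theta_i(u))_{i,\,u\in\F_q^\times}$.  Multiplying every $u$ by a
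generator $c$ of $\F_q^\times$ permutes the columns, and it multiplies
the permanent by $\prod_i\theta_i(c)=-1$.  So the permanent is zero.
\end{proof}

\section{Regular supercuspidal representations}
\label{sec:padic}
Now let $\underline G$ be a connected reductive group over a
nonarchimedean local field $k$ with residue field $\F_q$, and let
$\underline Z$ be its center.  As in~\cite{chan-oi:vreg}, assume that
$p$ is odd and does not divide $|W|$.

\subsection{Statement of the result}
Let $\underline S$ be an elliptic maximal torus that splits over a
finite unramified extension $E/k$, and let $\Phi$ be its root system.
Let $x$ be the associated point of the reduced building.  Write $G_x$
for the stabilizer of $x$, and $G_{x,0}$ for its parahoric subgroup.  We
have $S=ZS_0$ and $S_0=\fS\times S_{0+}$, where the $\F_q$-torus
$\underline\fS$ has the same character lattice as $\underline S$.  Call
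$\gamma\in S$ \emph{very regular} if $\alpha(\gamma)-1$ is a unit for
all $\alpha\in\Phi$.  For $\gamma\in S_0$, this says that the component
of $\gamma$ in $\fS$ is regular with respect to $\Phi$.

Put $o=[G_x:ZG_{x,0}]$.  The Kottwitz homomorphism shows that
$o\leq|P/Q|$, and that $o=1$ for simply connected groups, for $\GL(n)$,
and for unramified unitary groups.

Let $\theta$ be a character of $S$, and put
$\theta_+=\theta|_{S_{0+}}$.  Let $\underline H\supset\underline S$ be
the twisted Levi subgroup whose roots are the $\alpha$ for which
$\theta_+\circ N_{E/k}\circ\alpha^\vee$ is trivial on
$1+\mathfrak p_E$.  Assume that $\theta$ is
\emph{regular}~\cite[Def.~3.7.5]{kaletha}, that is, that
$\theta|_{S_0}$ has trivial stabilizer in $N_H(S)/S$.  Let
$\pi_{(S,\theta)}$ be the associated regular supercuspidal
representation, normalized as in~\cite{fks}.  At the very regular
elements of $S$, its character is a constant times
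$\sum_{w\in N_G(S)/S}\theta^w$ (see~\cite{chan-oi:vreg}).

\begin{thm}
\label{thm:padic}
Suppose that $q\geq2\,o\,z(\Psi)\,b(\Psi)$ for every component $\Psi$ of
$\Phi$.  Let $\pi$ be an irreducible supercuspidal representation of
$G$, and suppose that for some $c\neq0$, its character satisfies
$$
\Theta_\pi(\gamma)=c\sum_{w\in N_G(S)/S}\theta^w(\gamma)
$$
for all very regular $\gamma\in S$.  Then $\pi\cong\pi_{(S,\theta)}$.
\end{thm}

\subsection{Facts about Yu's construction}
By~\cite{fintzen}, $\pi$ arises from Yu's
construction~\cite{yu:construction}, and hence also from its twist
in~\cite{fks}, which we use.  The datum consists of twisted Levi
subgroups $\underline G^0\subset\dots\subset\underline G^d=\underline G$,
a point $x'$, an irreducible depth-zero cuspidal representation $\rho$
of $G^0_{x'}$, and characters $\phi_i$ of the $G^i$.  For $i<d$, the
$\phi_i$ are generic, of depths $0<r_0<\dots<r_{d-1}$.  We may assume
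that each $\phi_i$ is trivial on the simply connected cover of the
derived group~\cite[\S3.7]{kaletha}.  Put $\phi=\prod_i\phi_i|_{G^0}$.
We need three facts.

\begin{enumerate}[(Y1)]
\item Suppose that $\underline S\subset\underline G^0$ and $x'=x$.  Then
the roots of $\underline G^0$ are the $\alpha$ for which
$\phi\circ N_{E/k}\circ\alpha^\vee$ is trivial on
$1+\mathfrak p_E$~\cite[\S\S3.6--3.7]{kaletha}.

\item In the same situation, let $\phi_{-1}$ be a depth-zero character
of $S$ whose restriction to $S_0$ has trivial stabilizer in
$N_{G^0}(S)/S$.  Let $ZG^0_{x,0}$ act by $\phi_{-1}$ on $Z$, and by the
irreducible Deligne-Lusztig representation of $\phi_{-1}|_\fS$ on
$G^0_{x,0}$.  The induction of this representation to $G^0_x$ is
irreducible.  If it equals $\rho$, then the datum yields
$\pi_{(S,\phi_{-1}\phi)}$.  The representation $\pi_{(S,\theta)}$ comes
from such a datum, with $\phi_{-1}\phi=\theta$ and
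$\underline G^0=\underline H$~\cite[Lemma~3.4.20, Prop.~3.7.8]{kaletha}.

\item Let $\mathcal N$ be the set of $g\in G$ such that
${}^g\underline S\subset\underline G^0$ and $gx=x'$.  There are nonzero
constants $c_g$ such that for all very regular $\gamma\in S$,
\begin{equation}
\label{eq:character}
\Theta_\pi(\gamma)=\sum_{g\in G^0_{x'}\backslash\mathcal N}
c_g\,\Theta_\rho({}^g\gamma)\,\phi({}^g\gamma).
\end{equation}
\end{enumerate}

Fact (Y3) is the unramified case of the character formula of Chan and Oi
(see~\cite[\S1.1]{chan-oi:vreg}), which needs no hypothesis on $q$.
Their sum runs over the cosets of those $g$ with
${}^g\gamma\in G^0_{x'}$.  This condition is equivalent to
$g\in\mathcal N$, because $\underline S$ is the connected centralizer of
$\gamma$, and $x$ is its only fixed point~\cite[3.6.1]{tits}.  Their
summand also has a factor $\Delta({}^g\gamma)$, a product of terms
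$\chi_\alpha\bigl((\alpha({}^g\gamma)-1)/a_\alpha\bigr)$.  Here the
characters $\chi_\alpha$ are unramified and the
$\alpha({}^g\gamma)-1$ are units, so this factor does not depend on
$\gamma$.

\begin{lem}
\label{lem:intertwine}
Let $\underline S_1,\underline S_2\subset\underline G^0$ be
$G$-conjugates of $\underline S$, both with associated point $x'$.  If
$g\in G$ conjugates $(\underline S_1,\phi|_{S_{1,0+}})$ to
$(\underline S_2,\phi|_{S_{2,0+}})$, then $g\in G^0_{x'}$.
\end{lem}
\begin{proof}
Clearly $g$ fixes $x'$.  Suppose that $g\in G^{i+1}$ for some $i<d$; we
show that $g\in G^i$.  The $\phi_j$ with $j>i$ are invariant under $g$,
and those with $j<i$ are trivial in depth $r_i$.  So $g$ carries
$\phi_i|_{S_{1,r_i}}$ to $\phi_i|_{S_{2,r_i}}$.  In depth $r_i$, the
character $\phi_i$ is represented by a generic linear form $X_i$ that is
fixed by $\underline G^i$.  Choose $g'\in\underline G^i(\bar k)$ that
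conjugates $\underline S_2$ to $\underline S_1$.  Then $g'g$ normalizes
$\underline S_1$, and it fixes the restriction of $X_i$ to the Lie
algebra of $\underline S_1$ modulo terms of greater depth.  By Yu's
condition GE2~\cite[\S8]{yu:construction}, $g'g$ represents an element
of the Weyl group of $\underline G^i$.  Hence $g\in G^i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:padic}}
If $A$ is a finite linear combination of characters of
$S_0=\fS\times S_{0+}$, let $A^+\otimes\theta_+$ be its
$\theta_+$-isotypic component.  Thus $A^+$ is a function on $\fS$.  If
$A$ vanishes at the very regular elements, then $A^+$ vanishes at the
regular elements of $\fS$.

Let $\underline\fH$ be the reductive quotient of $H_{x,0}$, and let $W'$
be the Weyl group of $\underline\fS$ in $\underline\fH$.  It is a
Frobenius-stable reflection subgroup of $W$.  Since $\underline H$ is a
Levi subgroup over $E$, we have
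$H\cap G_{x,0}=H_{x,0}$~\cite[Lemma~4.1.1]{haines-rostami}, and so
\begin{equation}
\label{eq:index}
[H_x:ZH_{x,0}]\leq o .
\end{equation}

Put $B=c\sum_w\theta^w|_{S_0}$.  By Lemma~\ref{lem:intertwine}, applied
to the datum for $\pi_{(S,\theta)}$, the stabilizer of $\theta_+$ in
$N_G(S)$ is $N_H(S)$.  Hence
$$
B^+=c\sum_{w\in N_H(S)/S}\theta^w|_\fS ,
$$
and $\theta|_\fS$ occurs in $B^+$.  The group $N_H(S)$ lies in $H_x$,
and its intersection with $ZH_{x,0}$ acts on $\fS$ through all of
$W'^F$~\cite[Lemma~3.4.10]{kaletha}.  By \eqref{eq:index}, for any
character $\psi$ of $H$, the function $\psi^{-1}B^+$ is
$W'^F$-invariant, and its spectrum meets at most $o$ orbits of $W'$.  In
particular, Theorem~\ref{thm:torus} shows that $B^+$ is nonzero at some
regular element of $\fS$.  So $\Theta_\pi$ is nonzero at some very
regular element of $S_0$.

Apply \eqref{eq:dl} to each factor $\Theta_\rho({}^g\gamma)$ in
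\eqref{eq:character}.  This expresses $\Theta_\pi$, on the very regular
elements of $S_0$, as a finite linear combination $A$ of characters of
$S_0$.  Those that come from a given $g$ all restrict to
$\gamma\mapsto\phi({}^g\gamma)$ on $S_{0+}$.  Since $A^+=B^+$ at regular
elements, $A^+\neq0$, so this restriction is $\theta_+$ for some $g$.
Conjugating the datum, we may assume that $g=1$.  Then $x'=x$, and
$\underline G^0=\underline H$ by (Y1).  By Lemma~\ref{lem:intertwine},
no other coset contributes to $A^+$.  Thus
$$
\phi^{-1}A^+=c_1\sum_{\theta_0}
\langle\rho,R_\fS^\fH\theta_0\rangle\,\theta_0 ,
$$
where $\theta_0$ runs over the characters of $\fS$.  This function is
$W'^F$-invariant.  By Clifford theory and \eqref{eq:index}, the
restriction of $\rho$ to $H_{x,0}$ has at most $o$ distinct irreducible
constituents.  So the spectrum of $\phi^{-1}A^+$ meets at most $o$
orbits of $W'$.

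We now apply Theorem~\ref{thm:torus} to $\phi^{-1}(A^+-B^+)$, with
$m=2o$, and obtain $A^+=B^+$ on all of $\fS$.  Put
$\phi_{-1}=\theta\phi^{-1}|_S$, a character of depth zero.  Since
$\phi_{-1}|_\fS$ occurs in $\phi^{-1}B^+$, we have
$\langle\rho,R_\fS^\fH(\phi_{-1}|_\fS)\rangle\neq0$.  The regularity of
$\theta$ implies that $\phi_{-1}|_{S_0}$ has trivial stabilizer in
$N_H(S)/S$.  So $\pm R_\fS^\fH(\phi_{-1}|_\fS)$ is irreducible and
occurs in $\rho$.

Finally, choose a very regular $\gamma$ with $\Theta_\pi(\gamma)\neq0$.
Comparing \eqref{eq:character} with our hypothesis on the coset
$Z\gamma$, we see that $Z$ acts on $\rho$ by $\phi_{-1}$.  By Frobenius
reciprocity, $\rho$ is the induced representation described in (Y2).
Therefore $\pi\cong\pi_{(S,\theta)}$.
\qed

\end{document}
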